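\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Sums of fractions and cyclic quadrilaterals]
{Sums of fractions, Schwarz's list,\\ and an inequality for cyclic quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghate and Venkataramana classified the tuples of fractions $k_j/d$ such that,
for every $s$ prime to $d$, one of the sums $\sum_j\{sk_j/d\}$ and
$\sum_j\{-sk_j/d\}$ is less than $1$. Their proof uses finite unitary
reflection groups and a computer enumeration, and they asked for a purely
number-theoretic one. We deduce the whole theorem from one norm inequality,
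with no enumeration. A further check of thirteen candidates, done by hand,
gives Schwarz's list explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Let $n,d\ge 2$, and let $1\le k_1,\dots,k_{n+1}\le d-1$ be integers with
$\gcd(d,k_1,\dots,k_{n+1})=1$. Put $\mu_j=k_j/d$ and $U_d=(\Z/d\Z)^\times$, and
write $\{x\}$ for the fractional part of $x$. Consider the condition
\begin{equation}\label{eq:C}
\text{for every } s\in U_d,\qquad
\sum_{j=1}^{n+1}\{s\mu_j\}<1 \quad\text{or}\quad \sum_{j=1}^{n+1}\{-s\mu_j\}<1 .
\end{equation}
The tuples \emph{equivalent} to $\mu=(\mu_j)_j$ are the permutations of the
tuples $(\{t\mu_j\})_j$ with $t\in U_d$. Condition \eqref{eq:C} depends only on
the equivalence class.

\begin{theorem}[{\cite[Theorem 1]{GV}}]\label{thm:main}
Suppose that \eqref{eq:C} holds. Then $n\le 4$, and up to equivalence:
\begin{enumerate}
\item[(i)] if $n=4$, then $\mu=(1,1,1,1,1)/6$;
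\item[(ii)] if $n=3$, then $\mu=(1,1,1,1)/6$ or $\mu=(1,1,1,2)/6$;
\item[(iii)] if $n=2$, then either $d=2m$ and $(k_1,k_2,k_3)=(p,p,m-p)$ with
$1\le p\le m-1$ and $\gcd(p,m)=1$, or $\mu$ lies in a finite list with
$d\le 60$.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
The case $n=2$ is the arithmetic form of Schwarz's list \cite{Sch} of algebraic
Gauss hypergeometric functions. In that case \eqref{eq:C} is Landau's
interlacing condition \cite{La1,La2} for the numbers $\mu_1$, $\mu_1+\mu_2$,
$\mu_1+\mu_2+\mu_3$. Errera \cite{Er}, continuing Landau's arithmetic approach,
showed that this condition is equivalent to Schwarz's classification. (For this
early history we rely on \cite[\S2]{FY}.) The cases $n\ge3$ correspond to the
algebraic Lauricella functions $F_D$, classified by Sasaki \cite{Sa} and by
Cohen and Wolfart \cite{CW}. Bod \cite{Bod} treats them through an interlacing
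condition, taking Schwarz's list as input and expanding it by computer into
$408$ parameter triples.

The simplest complete proof of Theorem~\ref{thm:main} previously known to us is
the one in \cite{GV}. For $n=2$ it attaches to $\mu$ a skew-Hermitian form and a
reflection group preserving it, shows that the group is finite, bounds the
orders of elements in finite non-dihedral irreducible subgroups of
$\mathrm{PGL}_2(\mathbb C)$, and finishes by computer. For $n\ge3$ it builds on
the resulting list through three further tables. In the remark after their
Theorem~2, the authors ask for a purely number-theoretic proof of the case $n=2$.

\subsection*{What is new}
The classification is known, and in view of Landau and Errera we do not claim
the first arithmetic treatment of $n=2$. Our contribution is the inequality in
Lemma~\ref{lem:key} and the short proof of Theorem~\ref{thm:main}, for all $n$,
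that it gives. The proof occupies Sections~\ref{sec:setup}--\ref{sec:proof}. It
uses no Hermitian form, matrix group or differential equation, and no search
through candidates. The cases $n\ge 3$ do not depend on the list for $n=2$.
Besides elementary trigonometry, we use only three textbook facts:
\begin{itemize}
\item the automorphisms of $\Q(e^{2\pi i/d})$ are the maps
$\sigma_s\colon e^{2\pi i/d}\mapsto e^{2\pi i s/d}$, $s\in U_d$;
\item the norm of an algebraic integer lies in $\Z$;
\item for $q\ge2$, the cyclotomic value $\Phi_q(1)$ is $p$ if $q$ is a power of
a prime $p$, and is $1$ otherwise.
\end{itemize}
Section~\ref{sec:list}, which is not needed for Theorem~\ref{thm:main},
determines the finite list in (iii) exactly.

The idea is as follows. For a convex quadrilateral inscribed in the unit circle,
the product $P$ of the four sides is less than the square $D$ of a diagonal,
unless that diagonal is an axis of symmetry. Condition \eqref{eq:C} makes this
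hold for all Galois conjugates at once. So $D=P+(D-P)$ is a sum of two totally
positive algebraic integers, and must have large norm. But the norm of $D$ is
known, and is almost always too small.

The lower bound for the norm of such a sum is a standard device; see for
example \cite[Lemma~2.1]{KY}. Adjoining an extra weight, as in \cite{DM}, and
merging two weights, as in \cite[\S2.1]{Bod}, are also standard.

\section{Admissible tuples and mean chord lengths}\label{sec:setup}

Let $a=(a_1,\dots,a_N)$, $N\ge4$, be a tuple of positive rationals with sum $1$
and common denominator $d$. Call $a$ \emph{admissible} if, for every
$s\in U_d$, one of the two tuples $(\{sa_j\})_j$ and $(\{-sa_j\})_j$ again has
sum $1$. We denote that tuple by $a^{(s)}$ and call it a \emph{conjugate} of
$a$. The choice of $d$ does not matter, because $U_{d'}\to U_d$ is surjective
when $d\mid d'$. Permutations and conjugates of admissible tuples are admissible.

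A \emph{pair sum} is a number $a_j+a_k$ with $j\ne k$. With the sign that
defines $a^{(s)}$, we have
\[
a^{(s)}_j+a^{(s)}_k=\{\pm s(a_j+a_k)\},
\]
since both sides lie in $(0,1)$ and they agree modulo $1$. Hence conjugation
preserves the (reduced) denominators of pair sums. It also follows that, for
$N\ge 5$, \emph{merging} two entries into their sum preserves admissibility.

For $t\in\Q\setminus\Z$ with denominator $q$, put
\[
\ell(t)=|1-e^{2\pi i t}|=2|\sin\pi t|,\qquad g(t)=\Phi_q(1)^{1/\varphi(q)} .
\]
Thus $\ell(t)$ is the chord of an arc $2\pi t$ of the unit circle. Since
$\Phi_q(1)=\prod_{s\in U_q}\ell(st)$, the number $g(t)$ is the geometric mean of
$\ell(st)$ over $s\in U_d$, for any multiple $d$ of $q$. We always have
$g(t)\ge1$, and
\begin{equation}\label{eq:g}
\begin{array}{c|ccccc}
q      & 2  & 3 & 4 & 5 & \ge 6\\ \hline
g(t)^4 & 16 & 9 & 4 & 5 & <4
\end{array}
\end{equation}
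For the last entry we need $2^{\varphi(q)}>p^2$ whenever $q\ge 6$ is a power of
a prime $p$. If $p\ge7$, then $2^{\varphi(q)}\ge 2^{p-1}>p^2$. If $p=2,3,5$,
then $\varphi(q)\ge4,6,20$ respectively, which suffices.

\section{The inequality}\label{sec:key}

\begin{lemma}\label{lem:key}
Let $a=(a_1,a_2,a_3,a_4)$ be admissible, with $a_1\ne a_2$ or $a_3\ne a_4$. Then
\begin{equation}\label{eq:key}
g(a_1+a_2)^4\ \ge\ 4\,g(a_1)g(a_2)g(a_3)g(a_4).
\end{equation}
In particular, $a_1+a_2$ has denominator at most $5$. If its denominator is
$4$, then $\prod_j\ell(a_j)=1$.
\end{lemma}

\begin{proof}
Put $P=P(a)=\prod_j\ell(a_j)$ and $D=D(a)=\ell(a_1+a_2)^2$. Let
\[
x=2\cos\pi(a_1+a_2)=-2\cos\pi(a_3+a_4),
\]
so that $D=4-x^2$. Then
\begin{align*}
0<\ell(a_1)\ell(a_2)&=2\cos\pi(a_1-a_2)-x\le 2-x,\\
0<\ell(a_3)\ell(a_4)&=2\cos\pi(a_3-a_4)+x\le 2+x.
\end{align*}
By hypothesis one of the two upper bounds is strict, so $0<P<D$. Unequal
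entries remain unequal under conjugation, so in the same way
$0<P(a^{(s)})<D(a^{(s)})$ for every $s\in U_d$.

Let $\zeta_j=e^{2\pi i a_j}$. Since $1-\zeta_j=-ie^{\pi i a_j}\ell(a_j)$ and
$\sum_j a_j=1$, we have
\[
P=-\prod_{j=1}^4(1-\zeta_j),\qquad D=2-\zeta_1\zeta_2-(\zeta_1\zeta_2)^{-1}.
\]
So $P$ and $D$ are real elements of $\Z[e^{2\pi i/d}]$. The same formulas hold
for $a^{(s)}$, which also has sum $1$. As $\sigma_s$ and $\sigma_{-s}$ agree on
real elements, we get $\sigma_sP=P(a^{(s)})$ and $\sigma_sD=D(a^{(s)})$. Thus
all Galois conjugates of $D-P$ are positive, and its norm
$M=\prod_{s\in U_d}\sigma_s(D-P)$ is a positive integer.

Now use $(u+v)^2\ge4uv$, in which equality holds only for $u=v$. It gives
\begin{equation}\label{eq:amgm}
(\sigma_sD)^2\ \ge\ 4\,\sigma_sP\cdot\sigma_s(D-P)\ >\ 0 \qquad (s\in U_d).
\end{equation}
Here $\sigma_sD=\ell(s(a_1+a_2))^2$ and $\sigma_sP=\prod_j\ell(sa_j)$. Taking
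geometric means over $s$, we obtain
\[
g(a_1+a_2)^4\ \ge\ 4\,M^{1/\varphi(d)}\prod_j g(a_j)\ \ge\ 4\prod_j g(a_j)\ \ge\ 4 .
\]
This proves \eqref{eq:key}, and by \eqref{eq:g} the denominator of $a_1+a_2$ is
at most $5$. If it is $4$, the left side equals $4$, so equality holds in the
first inequality of \eqref{eq:amgm} for every $s$. Then $P=D-P$, and $D=2$
gives $P=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Replacing $\mu$ by the equivalent tuple $(\{-\mu_j\})_j$ if necessary, we may
assume that $\sum_j\mu_j<1$. Put $N=n+2$ and
\begin{equation}\label{eq:complete}
a=\Bigl(\mu_1,\dots,\mu_{n+1},\ 1-\sum_j\mu_j\Bigr).
\end{equation}
The least common denominator of $a$ is $d$. For $s\in U_d$, the sum
$\sum_{j=1}^N\{sa_j\}$ is a positive integer whose last term lies in $(0,1)$. It
therefore equals $1$ exactly when $\sum_j\{s\mu_j\}<1$. So \eqref{eq:C} says
precisely that $a$ is admissible.

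\subsection*{The case $n\ge3$}
We claim that every pair sum of an admissible tuple with $N\ge5$ has
denominator $2$ or $3$. By merging entries outside the given pair, it is enough
to prove this for $N=5$. Let $h$ be the least value of $g$ on the pair sums.
Label the entries so that $g(a_1+a_2)=h$ and $a_3\le a_4$. The quadruple
$(a_1,a_2,a_3,a_4+a_5)$ is admissible and its last two entries differ, so
Lemma~\ref{lem:key} gives
\[
h^4\ \ge\ 4\,g(a_4+a_5)\ \ge\ 4h .
\]
Hence $h^4\ge4^{4/3}>5$, and the claim follows from \eqref{eq:g}.

Now order the entries of $a$ so that $a_1\le\dots\le a_N$. We have
$a_2+a_3<\frac12$, because $a_2+a_3\le a_4+a_5$ and $a_1>0$. By the claim,
\[
a_1+a_2=a_1+a_3=a_2+a_3=\tfrac13,
\]
so $a_1=\frac16$. Each $a_1+a_j$ lies in $\frac16\Z$, so every $a_j$ is a
positive multiple of $\frac16$. Since the entries add up to $1$, either
$a=(1,1,1,1,2)/6$ or $a=(1,1,1,1,1,1)/6$. Thus $n\le4$, and deleting one entry
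gives (i) and (ii).

\subsection*{The case $n=2$}
Call $a$ \emph{dihedral} if its entries split into two pairs of equal numbers.
In that case any three entries are, in some order, $t,t,\frac12-t$ with
$0<t<\frac12$. Writing $2t=p/m$ in lowest terms, we get $\mu=(p,p,m-p)/(2m)$ up
to order. As $\gcd(p,m-p)=1$, we have $d=2m$. This is the first alternative in
(iii).

Suppose that $a$ is not dihedral. Then Lemma~\ref{lem:key} applies to every
ordering of every conjugate of $a$, so all pair sums have denominator at most $5$.

\emph{The denominators $4$ and $5$ cannot both occur.} Suppose that they do.
Complementary pair sums have the same denominator, so we may label the entries
so that $a_1+a_2$ has denominator $4$ and $a_2+a_3$ has denominator $5$. Passing
to a conjugate, we may assume $a_2+a_3\in\{\frac15,\frac45\}$. Apply Ptolemy's
theorem to the quadrilateral inscribed in the unit circle with consecutive arcs
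$2\pi a_1,\dots,2\pi a_4$. With the last assertion of Lemma~\ref{lem:key}, it gives
\[
\ell(a_1+a_2)\,\ell(a_2+a_3)=\ell(a_1)\ell(a_3)+\ell(a_2)\ell(a_4)
\ \ge\ 2\Bigl(\prod_j\ell(a_j)\Bigr)^{1/2}=2 .
\]
But the left side is $\ell(\frac14)\ell(\frac15)<\ell(\frac14)^2=2$, a
contradiction.

So the pair sums all lie in $\frac1{12}\Z$ or all lie in $\frac1{30}\Z$. For
distinct indices $j,k,l$ we have
\[
2a_j=(a_j+a_k)+(a_j+a_l)-(a_k+a_l).
\]
Hence $d$ divides $24$ or $60$. In particular $d\le60$, which leaves finitely
many $\mu$. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
The bound $n\le4$ on its own has an even shorter proof. For admissible $a$, the
sum $\sum_j\ell(sa_j)$ is the perimeter of a convex polygon inscribed in the
unit circle. By the inequality of arithmetic and geometric means,
\[
n+2\ \le\ \sum_j g(a_j)\ \le\ \frac1{\varphi(d)}\sum_{s\in U_d}\sum_j\ell(sa_j)\ <\ 2\pi\ <\ 7 .
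\]
\end{remark}

\section{The explicit list}\label{sec:list}

The tuples in (i) and (ii) do satisfy \eqref{eq:C}, since $U_6=\{\pm1\}$. By
\eqref{eq:complete}, the triples satisfying \eqref{eq:C} are, up to equivalence,
exactly those obtained by deleting one entry from an admissible quadruple. We
now list these quadruples.

\begin{proposition}
A quadruple of positive rationals with sum $1$ is admissible if and only if it
is dihedral or is, up to order, a conjugate of one of the ten quadruples marked
``yes'' in the table below.
\end{proposition}

\begin{proof}
If $a$ is dihedral, then one of its pair sums is $\frac12$, so $d$ is even and
every $s\in U_d$ is odd. The tuple $(\{sa_j\})_j$ is then a permutation of
$(u,u,v,v)$ with $u+v\in\{\frac12,\frac32\}$. Its sum is $1$ or $3$, and in the
second case $(\{-sa_j\})_j$ has sum $1$. So $a$ is admissible.

Let $a$ be admissible and not dihedral, and let $q$ be the largest denominator
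of a pair sum. Then $q\in\{3,4,5\}$, since $q=2$ would force all $a_j=\frac14$.
After passing to a conjugate, some two complementary pair sums are $1/q$ and
$1-1/q$, and then $1/q$ is the smallest pair sum. Order the entries
increasingly and put
\[
\alpha=a_1+a_2,\qquad \beta=a_1+a_3,\qquad \gamma=a_2+a_3 .
\]
These three numbers determine $a$, and they satisfy
\[
1/q=\alpha\le\beta\le\gamma<\alpha+\beta,\qquad \beta<\tfrac12 .
\]
The last inequality holds because $a_1+a_3\le a_2+a_4$, with equality only in
the dihedral case. The denominators of $\beta$ and $\gamma$ are at most $q$, and
by Section~\ref{sec:proof} they are not $4$ when $q=5$. This leaves exactly
thirteen candidates.

\begin{center}
\small
\begin{tabular}{ccclcl}
\toprule
$\alpha$ & $\beta$ & $\gamma$ & $a$ & admissible? & multipliers $s$\\
\midrule
$1/3$ & $1/3$ & $1/3$ & $(1,1,1,3)/6$     & yes & $1$\\
      &       & $1/2$ & $(1,3,3,5)/12$    & yes & $1,5$\\
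\midrule
$1/4$ & $1/4$ & $1/4$ & $(1,1,1,5)/8$     & no  & $3$\\
      &       & $1/3$ & $(1,2,2,7)/12$    & yes & $1,7$\\
      & $1/3$ & $1/3$ & $(3,3,5,13)/24$   & no  & $5$\\
      &       & $1/2$ & $(1,5,7,11)/24$   & yes & $1,5,7,11$\\
\midrule
$1/5$ & $1/5$ & $1/5$ & $(1,1,1,7)/10$    & yes & $1,3$\\
      &       & $1/3$ & $(1,5,5,19)/30$   & yes & $1,7,13,19$\\
      & $1/3$ & $1/3$ & $(3,3,7,17)/30$   & yes & $1,11,13,23$\\
      &       & $2/5$ & $(1,2,4,8)/15$    & yes & $1,2,4,8$\\
      &       & $1/2$ & $(1,11,19,29)/60$ & yes & $1,7,11,13,17,19,23,29$\\
      & $2/5$ & $2/5$ & $(1,1,3,5)/10$    & no  & $3$\\
      &       & $1/2$ & $(1,3,7,9)/20$    & yes & $1,3,7,9$\\
\bottomrule
\end{tabular}
\end{center}

In each row marked ``no'', the listed $s$ gives
$\sum_j\{sa_j\}=\sum_j\{-sa_j\}=2$. In each row marked ``yes'', the listed $s$
represent all classes of $U_d/\{\pm1\}$, and each gives $\sum_j\{sa_j\}=1$.
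\end{proof}

Up to order, conjugating these ten quadruples produces four more:
\[
(1,3,3,3)/10,\qquad (5,5,7,13)/30,\qquad (1,9,9,11)/30,\qquad (7,13,17,23)/60 .
\]
Deleting a smallest entry from each of the fourteen gives exactly the fourteen
triples $(k_1,k_2,k_3)/d$ of \cite[Table~1]{GV}, the non-dihedral part of
Schwarz's list.

\end{document}
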